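# The Exact Two-Wire Gate Cost of Uniform Quantum State Preparation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Searching a space of N items without padding it to a power of two requires a uniform superposition of N basis states. For odd N with n binary digits, w of them 1s, the best known circuits use n + w − 3 controlled gates. Levin conjectured that his circuit is optimal, but known lower bounds match this count only up to a constant factor. We prove that n + w − 3 is the exact minimum for every such N, even with unlimited ancillary qubits and a small error. The same argument shows that the m-qubit W state costs exactly 2m − 3 CNOT gates. We also give an ancilla-free solver that reaches the minimum count at a depth that can be exponentially smaller than that of the earlier circuits. A variant has depth Θ(log log N) for every odd N, which is the optimal order. Finally, we show that gate count and depth cannot always be minimized together.

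## 1 Introduction

Quantum search over N candidates starts from the state

$$|U_N\rangle=\frac1{\sqrt N}\sum_{x=0}^{N-1}|x\rangle. \tag{1}$$

Grover's Algorithm runs the preparation circuit and its inverse in every repetition, so its 2-wire gates are paid for many times.

Write N = 2ˢM with M odd. Then $|U_N\rangle=|U_M\rangle|+\rangle^{\otimes s}$, and no 2-wire gate is needed if M = 1. Otherwise let n be the number of binary digits of M and w the number of them that are 1. Levin [1] and, earlier, Shukla and Vedula [2] gave ancilla-free circuits whose 2-wire gate count in this notation is n + w − 3. In the order printed, consecutive 2-wire gates share a wire, so this is also their depth. Levin states the belief that his solver is optimal for every N, without proof. Connecting the n wires takes n − 1 gates, and a recent extension to arbitrary intervals [3] proves a worst-case bound of Ω(n). The circuits use as many as 2n − 3 gates, which leaves a gap of up to a factor of two. We close it.

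In our model, wires start in |0⟩, one-wire gates are free, and any two wires may interact. A *2-wire gate* is any singly controlled one-wire unitary, up to one-wire gates. This includes CNOT, CRY, controlled Hadamard, and the XX rotations of trapped-ion machines. *Depth* counts layers of 2-wire gates. Logarithms are base 2.

**Theorem 1.** *For M ≥ 3, the least number of 2-wire gates that prepares $|U_N\rangle$ is*

$$C(N)=n+w-3. \tag{2}$$

*It is attained with CNOT gates and no ancillary wires. No circuit uses fewer, even if it may use and discard any number of ancillary wires and its output ρ need only satisfy $\langle U_N|\rho|U_N\rangle>1-1/(9M^2)$.*

The lower bound uses entanglement between pairs of output wires. That starting point is due to Huang et al., who, as reported in [4], proved an Ω(m) CNOT bound for m-qubit states in which every pair is entangled. For the W state, Wang et al. [5] give the bound ⌈(15m − 3)/14⌉ and the exact cost for m = 3 and 4. Our argument raises the bound to 2m − 3 for all such states, which is tight.

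We also reduce the depth. In the table, r is the number of runs of 1s in M, and a and b are the lengths of the longest runs of 1s and of 0s. Section 2.1 gives the convention when M has no 0s.

| Circuit | 2-wire gates | Depth |
|---|---|---|
| [1] and [2], as printed | n + w − 3 | n + w − 3 |
| Theorem 2(a) | n + w − 3 | ≤ r + b + 2⌈log a⌉ |
| Theorem 2(b) | ≤ 7(n − 1)/2 | ≤ 8⌈log n⌉ |
| Every circuit (Theorems 1 and 4) | ≥ n + w − 3 | ≥ ½ log n |

Depth of order log n can also be obtained from general tree compilations of matrix product states [6, 7]. The contribution of Theorem 2(b) is an explicit circuit with small constants.

## 2 Process

We assume from here on that N is odd, so N = M ≥ 3. This loses nothing. The s lowest wires need only Hadamard gates, and in a lower bound they can be treated as ancillary, because discarding wires does not decrease fidelity.

### 2.1 Algorithm

Let J be the set of positions where N has the digit 1. We have x < N exactly when the highest digit at which x and N differ lies in J. Applying X to the wires in J therefore turns $|U_N\rangle$ into

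$$|\Psi\rangle=\frac1{\sqrt N}\sum_y f(y)|y\rangle,\qquad f(y)=\begin{cases}1&\text{if }y\ne0\text{ and the leading 1 of }y\text{ lies in }J,\\0&\text{otherwise.}\end{cases} \tag{3}$$

Cut the wires, from the highest down, into blocks $R_1,Z_1,R_2,\dots,Z_{r-1},R_r$. The $R_k$ are the runs of 1s in N, with lengths $a_k$, and the $Z_k$ are the runs of 0s, with lengths $b_k$. If N = 2ⁿ − 1, cut the single run into blocks of lengths ⌈n/2⌉ and ⌊n/2⌋ and leave $Z_1$ empty. Thus r ≥ 2. Put $a=\max a_k$ and $b=\max b_k$.

Exactly $T_k=\sum_{j\in R_k}2^j$ strings have their leading 1 in $R_k$. Let $|\phi_m\rangle$ be the uniform superposition of the nonzero m-bit strings. Then

$$|\Psi\rangle=\sum_{\kappa=1}^r\sqrt{T_\kappa/N}\;|0\cdots0\rangle\,|\phi_{a_\kappa}\rangle_{R_\kappa}\,|+\cdots+\rangle. \tag{4}$$

The solver keeps the two-pass design of [1, 2], but runs it on one wire of each $R_k$ and expands the blocks afterwards. With $P_k=T_1+\dots+T_k$, define

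$$|t_k\rangle=\sqrt{\frac{T_{k+1}}{P_{k+1}}}\,|0\rangle+\sqrt{\frac{P_k}{P_{k+1}}}\,|1\rangle,\qquad |\omega_m\rangle=\frac{|0\rangle+\sqrt{2^m-1}\,|1\rangle}{2^{m/2}}.$$

| | **Algorithm:** Minimum-Count Circuit |
|---|---|
| | **Input:** Odd integer N ≥ 3 |
| | **Output:** Circuit preparing the state (1) |
| **1** | Let $h_k$ be the highest wire of $R_k$ |
| **2** | Put $h_r$ in $\lvert1\rangle$ and $h_{r-1}$ in $\lvert t_{r-1}\rangle$ |
| **3** | **for** k = r − 2 **down to** 1 **do** **steer**$(h_{k+1},h_k,\lvert0\rangle,\lvert t_k\rangle)$ |
| **4** | **for** k = r − 1 **down to** 1 **do** |
| **5** | &emsp;**for** each wire z of $Z_k$ **do** **steer**$(h_k,z,\lvert0\rangle,\lvert+\rangle)$ |
| **6** | &emsp;**steer**$(h_k,h_{k+1},\lvert1\rangle,\lvert\omega_{a_{k+1}}\rangle)$ |
| **7** | **expand** every block $R_k$ |
| **8** | Apply X to every wire in J |

The function **steer**(x, y, p, q) takes wire y from the real state p to the real state q when wire x holds 1. It does nothing when x holds 0. If $p=RY(\alpha)|0\rangle$ and $q=RY(\beta)|0\rangle$, set θ = (π − α − β)/2. Apply RY(θ) to y, then a CNOT from x to y, then RY(−θ) to y. This works because $X\,RY(\gamma)|0\rangle=RY(\pi-\gamma)|0\rangle$. It costs one CNOT, as does its anti-controlled version.

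The function **expand** acts on a block of m wires whose lower m − 1 wires hold 0. It applies to the highest wire the isometry

$$E_m:\quad|0\rangle\mapsto|0\rangle^{\otimes m},\quad|1\rangle\mapsto|\phi_m\rangle,\quad\text{and hence}\quad|\omega_m\rangle\mapsto|+\rangle^{\otimes m}. \tag{5}$$

Vatan and Williams [8] proved that every gate in SO(4) can be built from two CNOTs and one-wire gates. A real isometry defined on a proper subspace of two wires extends to an element of SO(4), so it too costs at most two CNOTs.

For m ≥ 2, put m′ = ⌈m/2⌉ and m″ = ⌊m/2⌋. The map

$$|0\rangle|0\rangle\mapsto|0\rangle|0\rangle,\qquad|\omega_m\rangle|0\rangle\mapsto|\omega_{m'}\rangle|\omega_{m''}\rangle$$

is such an isometry, since both pairs of unit vectors have inner product $2^{-m/2}$. Apply it to the highest wires of the two halves of the block, then expand each half. The result agrees with $E_m$ on the basis $|0\rangle,|\omega_m\rangle$, so it equals $E_m$. Since $E_1$ is the identity, **expand** takes 2(m − 1) CNOTs in depth 2⌈log m⌉. Balanced splitting of this kind is familiar from W-state circuits [9].

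To check the algorithm, let $|D_\kappa\rangle=|0\rangle^{\otimes(\kappa-1)}|1\cdots1\rangle$. After **line 3** the wires $h_1,\dots,h_r$ hold

$$\sum_{\kappa=1}^r\sqrt{T_\kappa/N}\,|D_\kappa\rangle, \tag{6}$$

because the amplitudes are positive and $(T_\kappa/P_\kappa)\prod_{k=\kappa}^{r-1}P_k/P_{k+1}=T_\kappa/N$.

Now fix a term κ. When $h_k$ acts as a control in **lines 5–6**, it has not yet been changed, so it holds 1 exactly when k ≥ κ. In that case $h_{k+1}$ also holds 1. After the loop, $Z_k$ therefore holds $|+\cdots+\rangle$ for k ≥ κ and $|0\cdots0\rangle$ otherwise. The wire $h_k$ holds $|0\rangle$, $|1\rangle$ or $|\omega_{a_k}\rangle$ according as k < κ, k = κ or k > κ. By (5), **line 7** produces (4), and **line 8** produces $|U_N\rangle$.

### 2.2 Efficiency

**Theorem 2.** *The state $|U_N\rangle$ can be prepared exactly, without ancillary wires,*

*(a) with n + w − 3 CNOTs in depth at most r + b + 2⌈log a⌉, and*

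*(b) with at most 7(n − 1)/2 CNOTs in depth at most 8⌈log n⌉.*

*Proof of (a).* Lines 3, 5, 6 and 7 use r − 2, n − w, r − 1 and 2(w − r) CNOTs. These sum to n + w − 3.

Place step k of line 3 in layer r − 1 − k. Then $h_k$ is free after layer r − k, so its gates in line 5 fit in layers r − k + 1 through r − k + b. Place step k of line 6 in layer r − k + b + 1, which is later than every use of $h_{k+1}$ as a control. Lines 3–6 end by layer r + b, and the blocks then expand in parallel. ∎

For (b) we shorten both passes by pairing wires and recursing, in the manner of the Brent–Kung adder [10].

**Lemma 1.** *On m wires, let $p_1,\dots,p_m$ be positive weights with sum 1, and let $u_1,\dots,u_m$ be one-wire states with positive amplitudes.*

*(i) The state $\sum_\kappa\sqrt{p_\kappa}|D_\kappa\rangle$ can be prepared with at most 2(m − 1) CNOTs in depth at most 2⌈log m⌉.*

*(ii) One circuit with at most 4(m − 1) CNOTs and depth at most 4⌈log m⌉ sends every $|D_\kappa\rangle$ to $|0\rangle^{\otimes(\kappa-1)}|1\rangle|u_{\kappa+1}\rangle\cdots|u_m\rangle$.*

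*Proof.* We use induction, the case m = 1 being trivial. Group the wires into pairs $(B_k,A_k)=(2k-1,2k)$. If m is odd, the last wire is an A wire in a group of its own. Let K be the group containing wire κ. In $|D_\kappa\rangle$ the A wires hold $|D_K\rangle$, so k < K exactly when $A_k=0$, and k > K exactly when $A_{k-1}=1$. Gates controlled by $A_0$ are omitted below.

(i) Prepare the A wires recursively, with the total weight of each group. Controlled by $A_k$, steer each $B_k$ from $|0\rangle$ to the state proportional to $\sqrt{p_{2k}}|0\rangle+\sqrt{p_{2k-1}}|1\rangle$. Then, controlled by $A_{k-1}$, steer it from that state to $|1\rangle$. This adds two layers and at most 2⌊m/2⌋ CNOTs.

(ii) For each pair write $u_{2k-1}=\alpha|0\rangle+\beta|1\rangle$ and $u_{2k}=\gamma|0\rangle+\delta|1\rangle$. Set

$$\lambda=\sqrt{\alpha^2\delta^2+\beta^2},\qquad\tau_k=\frac{\alpha\delta|0\rangle+\beta|1\rangle}{\lambda},\qquad u'_k=\alpha\gamma|0\rangle+\lambda|1\rangle.$$

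For an unpaired wire set $u'_k=u_m$.

Steer $B_k$ from $|0\rangle$ to $\tau_k$ when $A_k=0$, and from $|1\rangle$ to $\tau_k$ when $A_{k-1}=1$. Now $B_k$ holds $\tau_k$ for k ≠ K, and $B_K$, if present, is unchanged. Recurse on the A wires with the states $u'_k$. Finally apply to each pair the real isometry

$$|\tau_k\rangle|0\rangle\mapsto|0\rangle|0\rangle,\qquad|0\rangle|1\rangle\mapsto|0\rangle|1\rangle,\qquad|1\rangle|1\rangle\mapsto|1\rangle|u_{2k}\rangle.$$

The first rule handles k < K and the other two handle k = K. For k > K, linearity gives

$$|\tau_k\rangle|u'_k\rangle\mapsto\alpha\gamma|00\rangle+\alpha\delta|01\rangle+\beta|1\rangle|u_{2k}\rangle=|u_{2k-1}\rangle|u_{2k}\rangle.$$

This adds four layers and at most 4⌊m/2⌋ CNOTs. Both recursions are on ⌈m/2⌉ wires, which gives the stated bounds. ∎

*Proof of Theorem 2(b).* If N = 2ⁿ − 1, part (a) suffices. Otherwise every $Z_k$ is nonempty, and r ≤ ⌈n/2⌉.

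Prepare (6) by Lemma 1(i). In one layer, steer the highest wire of each $Z_k$ from $|0\rangle$ to $|\omega_{b_k}\rangle$, controlled by $h_k$. Apply Lemma 1(ii) to the wires $h_k$ with $u_k=\omega_{a_k}$. Expanding all 2r − 1 blocks now gives (4), and line 8 finishes the circuit. The number of CNOTs is at most

$$7(r-1)+2(n-2r+1)=2n+3r-5\le\tfrac72(n-1).$$

The depth is at most 6⌈log r⌉ + 1 + 2⌈log n⌉ ≤ 8⌈log n⌉. ∎

### 2.3 Example 1

Take N = 27, or 11011 in binary, the case run on hardware in [1]. The blocks are $R_1=\{q_4,q_3\}$, $Z_1=\{q_2\}$ and $R_2=\{q_1,q_0\}$, with $T_1=24$ and $T_2=3$.

We put $q_1$ in $|1\rangle$ and $q_4$ in $(|0\rangle+\sqrt8|1\rangle)/3$. Controlled by $q_4$, we steer $q_2$ to $|+\rangle$ and $q_1$ to $(|0\rangle+\sqrt3|1\rangle)/2$. The two blocks of 1s then expand together, and the X gates follow. This takes 6 CNOTs in depth 4, against 6 CRY gates in depth 6 in [1]. By Theorem 1, five gates cannot suffice.

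### 2.4 Example 2

Take N = 2¹⁶ − 1. One CNOT entangles $q_{15}$ and $q_7$, and each then expands into 8 wires using 14 CNOTs in depth 6. The total is 29 CNOTs in depth 7. The circuits of [1, 2] have 29 controlled gates in depth 29.

## 3 Results

### 3.1 Gate Count vs Pairwise Entanglement

Call two output wires *entangled* if their reduced state is not separable, that is, not a mixture of product states. The following bound holds for any circuit in our model, with any number of ancillary wires.

**Theorem 3.** *Suppose the output has a set S of n wires that is connected by entangled pairs, and a set Q of w wires in which every pair is entangled. Then the circuit has at least n + w − 3 2-wire gates.*

Diagonalizing the unitary in each controlled gate, we may assume that all 2-wire gates are diagonal in the computational basis. Such a gate can be regarded as controlled from either end. For either of its wires x, it has the form

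$$|0\rangle\langle0|_x\otimes V_0+|1\rangle\langle1|_x\otimes V_1. \tag{7}$$

List the 2-wire gates in time order as $g_1,\dots,g_G$. Let $\Gamma_t$ be the multigraph whose vertices are all the wires and whose edges are the *later* gates $g_{t+1},\dots,g_G$. Treating gates as time-ordered edges is borrowed from the gossip problem [11], though we use no result from it. We need three definitions.

- The gate $g_t$ is a **link** if its ends lie in different components of $\Gamma_t$, and a **chord** otherwise. By induction from the last gate, the links form a spanning forest of $\Gamma_0$.
- A **cluster** is a component of the graph on all wires whose edges are the chords.
- For distinct wires i and j connected in $\Gamma_0$, their **junction** is the unique gate $g_t$ such that they are connected in $\Gamma_{t-1}$ but not in $\Gamma_t$. It is a link.

**Lemma 2.** *If wires i and j are entangled, then they are connected in $\Gamma_0$. Moreover, either they lie in one cluster, or their junction has one end in the cluster of i and the other in the cluster of j.*

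*Proof.* The output is a product over the components of $\Gamma_0$, which gives the first claim.

Let $g_t$ be any link other than the junction of i and j. Its ends lie in two different components of $\Gamma_t$. If one contained i and the other j, then $g_t$ would be the junction. So one of them, Λ, contains neither i nor j. Let x be the end of $g_t$ in Λ.

Immediately after $g_t$, insert a computational-basis measurement of x and forget its outcome. No later gate joins Λ to its complement. The rest of the circuit is thus a tensor product of a channel on Λ and a channel on the complement. The measurement acts within Λ, which is traced out, so the reduced state of i and j is unchanged. This reasoning remains valid when other one-wire measurements are present. We may therefore insert one after every link except the junction.

By (7), each such link followed by its measurement has the Kraus operators $|0\rangle\langle0|\otimes V_0$ and $|1\rangle\langle1|\otimes V_1$. Both are products of one-wire operators. The modified output is therefore a mixture of pure states, in each of which only the chords and the junction have acted jointly on two wires. Each of these pure states is a product over the components of the graph formed by the chords and the junction.

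If i and j lay in different components of that graph, their reduced state would be separable. They therefore lie in the same component, which is the second claim. ∎

**Lemma 3.** *Three pairwise entangled wires cannot lie in three different clusters.*

*Proof.* Suppose they do. All three are connected in $\Gamma_0$, so there is a t such that they lie in one component of $\Gamma_{t-1}$ but not of $\Gamma_t$. Deleting an edge splits a component into at most two. We can therefore name the wires i, j, k so that in $\Gamma_t$ the wires i and j share a component and k lies in another.

Then $g_t$ is the junction of i and k, and also the junction of j and k. By Lemma 2, one end of $g_t$ lies in the cluster of k, and its other end lies both in the cluster of i and in the cluster of j. These two clusters are disjoint, a contradiction. ∎

*Proof of Theorem 3.* By Lemma 2, S lies in one component of $\Gamma_0$, so there are at least n − 1 links. By Lemma 3, Q meets at most two clusters, so there are at least w − 2 chords. No gate is both a link and a chord. ∎

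### 3.2 The Minimum Gate Count

It remains to find the entangled pairs of $|U_N\rangle$. We use a special case of the Peres criterion [12]. For a separable two-wire state σ and any one-wire states p, p′, q, q′,

$$|\langle p\,q|\sigma|p'q'\rangle|^2\le\langle p'q|\sigma|p'q\rangle\,\langle p\,q'|\sigma|p\,q'\rangle. \tag{8}$$

This is an equality for pure product states, and Cauchy–Schwarz extends it to their mixtures.

**Lemma 4.** *Let $\langle U_N|\rho|U_N\rangle=1-\varepsilon$ with ε < 1/(9N²). Then in ρ every wire i ∈ J is entangled with every wire j < i.*

*Proof.* One-wire gates do not affect entanglement, so we may replace $|U_N\rangle$ by the state $|\Psi\rangle$ of (3) and transform ρ accordingly. Let $\sigma_0$ and σ be the reduced states of $|\Psi\rangle$ and ρ on wires (i, j). Write $f(y_i,y_j,z)$ for f(y), where z lists the other digits.

When $y_i=1$, the position of the leading 1 does not depend on $y_j$. Hence f(1,0,z) = f(1,1,z), and the projector onto $|1\rangle_i|-\rangle_j$ annihilates $|\Psi\rangle$. That projector is thus at most $I-|\Psi\rangle\langle\Psi|$, which gives

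$$\langle1{-}|\sigma|1{-}\rangle\le\varepsilon. \tag{9}$$

Next,

$$\langle0{-}|\sigma_0|1{+}\rangle=\frac1N\sum_z\big(f(0,0,z)-f(0,1,z)\big)\,f(1,0,z).$$

The difference vanishes if z has a 1 above position j. For the remaining $2^j$ choices of z we have f(1,0,z) = 1, because i ∈ J. Over these choices, f(0,0,z) sums to $N\bmod2^j$, and f(0,1,z) sums to $2^jN_j$, where $N_j$ is digit j of N. So

$$\langle0{-}|\sigma_0|1{+}\rangle=\frac{(N\bmod2^j)-2^jN_j}{N}. \tag{10}$$

Since N is odd, the numerator is −1 when j = 0 and is odd when j > 0. The absolute value of (10) is therefore at least 1/N.

By the Fuchs–van de Graaf inequality [13], $\|\rho-|\Psi\rangle\langle\Psi|\|_1\le2\sqrt\varepsilon$. Hence

$$|\langle0{-}|\sigma|1{+}\rangle|\ge1/N-2\sqrt\varepsilon>\sqrt\varepsilon.$$

If σ were separable, (8) and (9) would bound the same quantity by $\sqrt\varepsilon$. ∎

*Proof of Theorem 1.* The highest wire belongs to J, so by Lemma 4 it is entangled with each of the other n − 1 wires. By the same lemma, the w wires of J are pairwise entangled. Theorem 3 gives the lower bound n + w − 3, and Theorem 2(a) attains it. ∎

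### 3.3 Gate Count vs Depth

**Theorem 4.** *If a circuit with G 2-wire gates and depth d prepares $|U_N\rangle$ to the accuracy of Theorem 1, then*

$$d\ge\tfrac12\log n\qquad\text{and}\qquad(G-n+2)(d+1)\ge n. \tag{11}$$

*Proof.* The highest wire depends on at most $2^d$ input wires, and these influence at most $4^d$ output wires. Any other output wire is in a product state with the highest wire. By Lemma 4, $4^d\ge n$.

For the second bound, let c be the number of chords. There are at least n − 1 links, so c ≤ G − n + 1. Let K be the cluster of the highest wire. It has at most c + 1 wires, so at most (c + 1)d gates touch it.

The n wires of the register meet at least n − c clusters. By Lemmas 2 and 4, each of these clusters other than K is joined directly to K by a gate. Thus n − c − 1 ≤ (c + 1)d, that is, n ≤ (c + 1)(d + 1). ∎

The first bound shows that the depth in Theorem 2(b) has the optimal order for every N. The second shows that a circuit with the minimum gate count has depth at least n/(w − 1) − 1. For N = 2ⁿ⁻¹ + 1 this is n − 1, which our solver attains, although depth O(log n) is possible with more gates. So no solver can minimize both quantities for all N.

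### 3.4 Initializers for Grover's Algorithm

In the graph coloring application of [1], each vertex v has a register holding a uniform superposition of its $N_v$ colors. Here $N_v$ may be even, and we set $C(2^s)=0$. Preparing the registers jointly saves nothing.

**Corollary 1.** *Preparing $\bigotimes_v|U_{N_v}\rangle$ requires exactly $\sum_vC(N_v)$ 2-wire gates.*

*Proof.* Separate preparation gives the upper bound. For the lower bound, suppose a graph has disjoint vertex sets $S_v$, each meeting at most k components. A component has at least $\sum(s_v-1)$ edges, where the sum is over the sets it meets and $s_v$ is the size of the intersection. The graph therefore has at least $\sum_v(|S_v|-k)$ edges.

For each $N_v$ that is not a power of two, take the sets S and Q from the proof of Theorem 1. Apply the count to the links and the sets S with k = 1, and to the chords and the sets Q with k = 2. Adding the two bounds gives $\sum_vC(N_v)$. ∎

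Colors can also be encoded with one wire per color. The uniform superposition of m colors is then the W state, the equal superposition of the m strings with a single 1.

**Corollary 2.** *For m ≥ 2, the m-qubit W state requires exactly 2m − 3 CNOT gates, with or without ancillary wires.*

*Proof.* Every pair of wires has $\langle01|\sigma|10\rangle=1/m$ and $\langle11|\sigma|11\rangle=0$, which violates (8). Theorem 3 with n = w = m gives the lower bound.

For the upper bound, use the standard recursive splitting [9] of m into m′ + m″ by

$$|00\rangle\mapsto|00\rangle,\qquad|10\rangle\mapsto\sqrt{m'/m}\,|10\rangle+\sqrt{m''/m}\,|01\rangle.$$

There are m − 1 splits, each costing at most two CNOTs. The first acts on a known input and needs only one. ∎

The lower bound 2m − 3 also holds for every nontrivial Dicke state on m qubits, since all of its pairs are entangled [4].

## 4 Conclusion

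The number of controlled gates needed for a uniform superposition of N states is now known exactly for every N. This proves the optimality conjectured in [1] as far as gate count is concerned, and shows that ancillary wires and joint preparation cannot lower it. The depth of the earlier circuits is not optimal. It can be reduced exponentially for some N with no extra gates, and for all N with a constant factor more.

The lower bound concerns controlled gates. If an arbitrary two-qubit unitary counts as one gate, then n − 1 gates suffice by sequential preparation of matrix product states [14]. The bound also does not cover measurement with classical feed-forward. The least depth compatible with the minimum gate count remains open for general N.

**Availability of Data and Materials:**

All results are analytic. No simulations or hardware runs were performed.

## References

[1] M. A. Levin, Optimized General Uniform Quantum State Preparation, arXiv:2312.00832.

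[2] A. Shukla and P. Vedula, An efficient quantum algorithm for preparation of uniform quantum superposition states, arXiv:2306.11747.

[3] A. Shukla and P. Vedula, An Efficient Quantum Algorithm for Preparing Uniform Superpositions over Arbitrary Integer Intervals, arXiv:2611.13658.

[4] Y. Huang, W. Zi, J. He, Z. Ye and S. Zheng, Ancilla-Free Exact Dicke-State Synthesis with Optimal Size and Depth, arXiv:2611.27640. The Ω(m) bound is credited there to its reference 5.

[5] Y. Wang et al., Entanglement-aware Quantum States Preparation via Local-Unitary Normalization and Graph Search, arXiv:2612.10810, Appendix A.

[6] D. Malz, G. Styliaris, Z.-Y. Wei and J. I. Cirac, Preparation of matrix product states with log-depth quantum circuits, arXiv:2307.01696.

[7] A. Mingare and P. V. Coveney, Practical Log-Depth Quantum State Preparation and Circuit Verification via Tree Tensor Network Compilation, arXiv:2605.06579.

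[8] F. Vatan and C. Williams, Optimal quantum circuits for general two-qubit gates, Phys. Rev. A 69, 032315 (2004).

[9] D. Cruz et al., Efficient quantum algorithms for GHZ and W states, and implementation on the IBM quantum computer, Adv. Quantum Technol. 2, 1900015 (2019).

[10] R. P. Brent and H. T. Kung, A regular layout for parallel adders, IEEE Trans. Comput. C-31, 260 (1982).

[11] B. Baker and R. Shostak, Gossips and telephones, Discrete Math. 2, 191 (1972).

[12] A. Peres, Separability criterion for density matrices, Phys. Rev. Lett. 77, 1413 (1996).

[13] C. A. Fuchs and J. van de Graaf, Cryptographic distinguishability measures for quantum-mechanical states, IEEE Trans. Inf. Theory 45, 1216 (1999).

[14] C. Schön, E. Solano, F. Verstraete, J. I. Cirac and M. M. Wolf, Sequential generation of entangled multiqubit states, Phys. Rev. Lett. 95, 110503 (2005).
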